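\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2cm]{geometry}
\usepackage[square,authoryear]{natbib}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\sF}{\mathsf F}
\newcommand{\sV}{\mathsf V}
\newcommand{\sB}{\mathsf B}
\newcommand{\sM}{\mathsf M}
\newcommand{\sW}{\mathsf W}

\begin{document}

\title{Ill-posed and well-posed stochastic geometric models with non-stationary spatial correlations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Gay-Balmaz and Holm [2018] derived two stochastic fluid models, called Model 2 and Model 3, whose noise correlations evolve with the flow. They left existence and uniqueness open. We show that both models are ill-posed in their basic examples. The incompressible Model 2 has no local classical solution for generic smooth initial velocities. Model 3 amplifies short waves without bound unless its stochastic mass fluxes are affine in the density. We then introduce Model 4, a one-parameter deformation of the variational and Poisson structure of Model 2. Its correlations are still carried by the flow, and it has exact circulation and enstrophy laws. For filtered stochastic Hamiltonians, we prove that Model 4 is locally well-posed in 3D, with a blow-up criterion, and globally well-posed in 2D, even for merely bounded vorticity.
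\end{abstract}

\tableofcontents

\section{Introduction}

This paper concerns stochastic fluid models whose noise has spatial correlations that move with the flow. The physical case for such models was made by \citet{GBH18}. They observed that the erratic part of the motion of ocean drifters is organised by currents and eddies which themselves evolve.

In Model 1, due to \citet{Ho15}, fluid parcels follow the stochastic vector field
\[
dx_t=u\,dt+\sum_{i=1}^N\xi_i(x)\circ dW_i(t),
\]
with prescribed correlation eigenvectors $\xi_i$. Gay-Balmaz and Holm made the eigenvectors dynamical in two ways. In Model 2 they are frozen into the flow. In Model 3 they are functions of an advected quantity, such as the density. Both models are variational and Hamiltonian.

\paragraph{Why ask whether these models can be solved?}
An ensemble forecast is meaningful only if its members exist and depend continuously on their initial conditions. The derivations of Models 2 and 3 were formal, and their authors explicitly left local existence and uniqueness open. To our knowledge, these questions have not been settled since.

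\paragraph{What is already known?}
For prescribed eigenvectors the theory is well developed. Model 1 is globally well-posed in 2D \citep{BFM16,LC23}. In 3D it is locally well-posed and has a Beale--Kato--Majda criterion \citep{CFH19,CHLN22}. \citet{KTW26} treat prescribed linear pseudo-differential noise. On the modelling side, \citet{DM24} give a different formal variational derivation of evolving correlations. In the negative direction, \citet{Go26} proves non-existence of strong solutions for the Navier--Stokes equations with transport noise. There the obstruction comes from a no-slip boundary, whereas ours occurs on the torus.

\paragraph{What is proved here?}
There are three results.
\begin{enumerate}
\item \emph{Model 2 generically has no solution} (Theorem \ref{thmA}). Take the quadratic stochastic Hamiltonians proposed for it, and eigenvectors which are constant in some system of volume preserving labels. If a classical solution exists for a positive time with positive probability, then the initial velocity is real analytic along the field lines of the eigenvectors.
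\item \emph{Model 3 is ill-posed in the sense of Hadamard} for density dependent eigenvectors, unless every $\rho\,\xi_i(\rho)$ is affine (Theorem \ref{thmB}). The same conclusion holds for Model 2 with a large class of local Hamiltonians, including all nontrivial ones in 2D.
\item \emph{A deformation of Model 2 is well-posed} (Theorem \ref{thmC}). This Model 4 combines flow-carried correlations, a variational principle, a Lie--Poisson bracket and exact Kelvin theorems. Its solutions are local in 3D and global in 2D.
\end{enumerate}

\paragraph{Where do the methods come from?}
The instability is that of the oscillator $\ddot y=\sigma y\dot W$, whose Lyapunov exponent is proportional to $|\sigma|^{2/3}$ \citep{PW88}. Homogeneous Lyapunov functions and negative moments are classical tools in finite dimensions \citep{BS88}. We need a version for infinitely many coupled modes that are controlled only up to a stopping time. The principle that existence can force analyticity is familiar from vortex sheets \citep{Le02,Wu06}.

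The deformation is borrowed from Hall magnetohydrodynamics (MHD), whose Hamiltonian structure is given in \citet{Ho87}; see \citet{HHS24} for stochastic Hall MHD. Several vorticities transported by different prescribed noises appear in the multi-layer model of \citet{GBH20}. Our existence proof adapts the commutator cancellation used by \citet{CFH19}, the stopping argument of \citet{GZ09} and the uniqueness argument of \citet{Yu63} to noise which depends on the solution.

\paragraph{Outline.}
Section \ref{sec2} recalls the equations and proves the growth estimate. Sections \ref{sec3} and \ref{sec4} contain the negative results. Section \ref{sec5} derives and solves Model 4, using energy estimates from the Appendix. Section \ref{sec6} compares the models and states what remains open.

\section{Models 2 and 3: Review and a growth estimate}\label{sec2}

We work on $\mathbb T^d=(\mathbb R/2\pi\mathbb Z)^d$, with $d=2,3$. We write $\mathbb P$ for the projection onto divergence free fields, $\mathbb Q=I-\mathbb P$, and $\pounds$ for the Lie derivative. The process $W=(W_1,\dots,W_N)$ is a Brownian motion on any filtered probability space satisfying the usual conditions. Initial data are deterministic.

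An \emph{$H^s$ solution on $[0,\tau]$}, where $\tau$ is a stopping time, is an adapted process with continuous $H^s$-valued paths that satisfies the It\^o form of the equations up to $\tau$. No moment bounds are assumed.

With stochastic Hamiltonians $h_i=\int F_i(\zeta_i)\,d^dx$, for smooth $F_i$, the incompressible Model 2 is
\begin{equation}\label{M2}
du+\mathbb P(u\cdot\nabla u)\,dt=\sum_i\mathbb P\big(\zeta_i\cdot\nabla F_i'(\zeta_i)\big)\,dW_i,
\qquad d\zeta_i+\pounds_u\zeta_i\,dt=0,\qquad \zeta_i(0)=\xi_i .
\end{equation}
Here $u$ and $\zeta_i$ are divergence free, and the It\^o and Stratonovich forms agree. The force is written in \citet{GBH18} as $\curl F_i'(\zeta_i)\times\zeta_i$, which differs from ours by the gradient of $\zeta_i\cdot F_i'-F_i$. Their 2D example is the case $F_i=\frac12|\zeta_i|^2$.

For a non-rotating barotropic fluid with smooth enthalpy $w(\rho)$ and smooth eigenvectors $\xi_i(\rho)$, put $f_i(\rho)=\rho\,\xi_i(\rho)$. Model 3 is then
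\begin{equation}\label{M3}
\begin{aligned}
&d\rho+\Div(\rho u)\,dt+\sum_i\Div f_i(\rho)\circ dW_i=0,\\
&du+\big(u\cdot\nabla u+\nabla w(\rho)\big)dt+\sum_i\Big(\curl u\times\xi_i(\rho)+\nabla\big(u\cdot f_i'(\rho)\big)\Big)\circ dW_i=0 .
\end{aligned}
\end{equation}
Shallow water over a flat bottom is the case $d=2$, $w=g\rho$.

\paragraph{Observation 1: Short waves obey a random oscillator equation.}
In MHD, a field line displaced by $y$ at wavenumber $k$ obeys $\ddot y=-k^2y$. In \eqref{M2} the tension is multiplied by white noise, so that $\ddot y=-k^2y\dot W$. Brownian scaling shows that the natural rate of this equation is $k^{4/3}$. This exceeds every multiple of $k$, so no first order drift term can be expected to compete with it.

\paragraph{Observation 2: The growth survives adapted perturbations.}
The following lemma makes this expectation precise.

\begin{lemma}\label{growth}
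There are absolute constants $\kappa,\gamma,\theta,C>0$ with the following property. Let $S\le\tau$ be bounded stopping times. For $k$ in a countable set, fix $\lambda_k\ge\Lambda>0$ and unit vectors $n_k\in\mathbb R^N$. Let the $\mathbb R^2$-valued It\^o processes $z_k=(y_k,v_k)$ satisfy
\begin{equation}\label{modes}
dz_k=(\lambda_kv_k,\,0)\,dt+\big(0,\,2\sqrt{\lambda_k}\,y_k\big)\,n_k\cdot dW+E_k^0\,dt+\sum_{i=1}^NE_k^i\,dW_i
\end{equation}
on $[S,\tau]$. Suppose that $r=(\sum|z_k|^2)^{1/2}$ is continuous and that $\sum\lambda_k|z_k|^2$ is pathwise bounded. Suppose also that, on the event $\{S<\tau\}$, we have $r(S)\ge r_*$ and, throughout $[S,\tau]$,
\[
r\le R,\qquad \mathcal E^2:=\sum_k\Big(\lambda_k^{-1}|E^0_k|^2+\sum_{i=1}^N|E_k^i|^2\Big)\le\theta\Lambda\,(r^2+\eta^2),
\]
for constants $r_*,R>0$ and $\eta\ge0$. Then, for every $t>0$,
\begin{equation}\label{escape}
\Pr(\tau>S+t)\le C(\eta/r_*)^{2\kappa}+C(R/r_*)^{2\kappa}e^{-\gamma\Lambda t}.
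\end{equation}
\end{lemma}

\begin{proof}
\emph{Step 1: One mode.} Let $L=v\partial_y+2y^2\partial_v^2$ and $\Gamma=2y\partial_v$. Define
\[
Q=y^2+(y+v)^2,\qquad \phi=\big((y+v)^2-y^2\big)/Q .
\]
Then $LQ=2Q$ and $\Gamma Q=4y(y+v)$. Hence
\[
L\log Q=2-8y^2(y+v)^2/Q^2=2\phi^2 .
\]
Where $\phi=0$ we have $\Gamma\phi=\pm2$, so $L(\phi^2)=2\phi L\phi+(\Gamma\phi)^2=4$ there. The functions $\phi$ and $L(\phi^2)$ are continuous away from the origin and homogeneous of degree zero. By compactness of the circle, the function $q=Q\exp(\vartheta\phi^2)$ satisfies $L\log q\ge2c_1>0$ for some small $\vartheta>0$.

Now $L\log q=Lq/q-\frac12(\Gamma q/q)^2$, and $\Gamma q/q$ is bounded. So there is $\kappa\in(0,1)$ such that
\begin{equation}\label{lyap}
Lq-\tfrac{1+\kappa}{2}\,(\Gamma q)^2/q\ge c_1q .
\end{equation}
Moreover, $q$ is comparable to $y^2+v^2$, with $|\nabla q|\le C\sqrt q$ and $|\nabla^2q|\le C$.

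At the origin we give $\nabla^2q$ and $(\Gamma q)^2/q$ the value $0$. It\^o's formula then holds for $q$. To see this, apply it to the $C^2$ functions $q^2/(q+\epsilon)$, whose Hessians are uniformly bounded and converge pointwise as $\epsilon\to0$.

\emph{Step 2: All modes.} Put
\[
\mathcal Q=\sum q(z_k),\qquad \mathcal D=\sum\lambda_kq(z_k),\qquad \mathcal H=\sum\lambda_k\frac{(\Gamma q)^2}{q}(z_k)\le C\mathcal D .
\]
Summing It\^o's formula over $k$ gives $d\mathcal Q=\alpha\,dt+\beta\cdot dW$. The sums converge by domination, since $\mathcal D$ and $\mathcal E$ are bounded. By the Cauchy--Schwarz inequality,
\[
\alpha\ge\sum\lambda_kLq(z_k)-C\big(\sqrt{\mathcal D}\,\mathcal E+\mathcal E^2\big),\qquad
|\beta|\le\sqrt{\mathcal Q}\,\big(\sqrt{\mathcal H}+C\mathcal E\big).
\]
While $r\ge\eta$, we have $\mathcal E^2\le2\theta\Lambda r^2\le C\theta\mathcal D$. For small $\theta$, inequality \eqref{lyap} therefore gives
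\[
\alpha-\tfrac{1+\kappa}{2}|\beta|^2/\mathcal Q\ge c_1\mathcal D-C\big(\sqrt{\mathcal D}\,\mathcal E+\mathcal E^2\big)\ge\tfrac12c_1\Lambda\mathcal Q .
\]
The drift of $\mathcal Q^{-\kappa}$ is $-\kappa\mathcal Q^{-\kappa-1}$ times the left-hand side.

We may assume $0<\eta<r_*$, since $\eta\ge r_*$ is trivial and $\eta=0$ follows by a limit. Let $\gamma=\kappa c_1/2$, and let $T$ be the first time after $S$ at which $r=\eta$. On $\{S<\tau\}$, the process $e^{\gamma\Lambda(\cdot-S)}\mathcal Q^{-\kappa}$, stopped at $\tau\wedge T\wedge(S+t)$, is a bounded supermartingale. Its initial value is at most $Cr_*^{-2\kappa}$. On $\{\tau>S+t\}$, its final value is at least $C^{-1}\min(\eta^{-2\kappa},e^{\gamma\Lambda t}R^{-2\kappa})$. Markov's inequality gives \eqref{escape}.
\end{proof}

\section{Model 2: Frozen-in correlations force analyticity}\label{sec3}

In this section $F_i=\frac12|\zeta_i|^2$. We assume that
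\begin{equation}\label{rect}
\xi_i=\varphi_*c_i,\qquad i=1,\dots,N,
\end{equation}
where the $c_i\in\mathbb R^d$ are constant vectors, not all zero, and $\varphi$ is any smooth diffeomorphism of $\mathbb T^d$ with $\det\nabla\varphi=1$. The field lines of $\xi_i$ are the curves $s\mapsto\varphi(X+sc_i)$.

\begin{theorem}\label{thmA}
Suppose that \eqref{M2} has an $H^4$ solution on $[0,\tau]$ with initial velocity $u_0$, and that $\Pr(\tau>0)>0$. Then, for every $X$ and $i$, the functions
\[
s\mapsto\varphi(X+sc_i)\qquad\text{and}\qquad s\mapsto u_0\big(\varphi(X+sc_i)\big)
\]
are real analytic.
\end{theorem}

\begin{proof}
\emph{Step 1: Lagrangian form.} Let $g_t$ be the flow of $u$, and let $\chi=g_t\circ\varphi$. This is a continuous curve of $H^4$ diffeomorphisms, and composition with it is continuous in $H^4$ \citep{EM70,BB74}. Put
\[
D_i=c_i\cdot\nabla,\qquad \sF=\nabla\chi,\qquad \sV=\nabla(u\circ\chi).
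\]
The advection equation gives $\zeta_i\circ\chi=D_i\chi$, and hence $(\zeta_i\cdot\nabla\zeta_i)\circ\chi=D_i^2\chi$. In particular $\sF$, $D_i\sF$ and $\sV$ are continuous in $H^3$.

For a divergence free field $w$, write $\mathbb P(w\cdot\nabla w)=w\cdot\nabla w+\nabla p_w$ and $\sB[w]=-\nabla\big((\nabla p_w)\circ\chi\big)$. Since $\chi$ is differentiable in time, the It\^o--Wentzell formula has no correction term, and yields
\begin{equation}\label{lag}
d\sF=\sV\,dt,\qquad d\sV=\sB[u]\,dt+\sum_i\big(D_i^2\sF-\sB[\zeta_i]\big)\,dW_i .
\end{equation}

Let $A=\operatorname{adj}\sF=\sF^{-1}$ and $\sM(\sF)=AA^{\mathsf T}$. Both are polynomials in $\sF$. We pull back the equation $\Delta\partial_jp_w=-\partial_j\operatorname{tr}((\nabla w)^2)$ by $\chi$, using the Piola identity. The $j$-th row $\sB_j$ of $\sB[w]$, which is a gradient, then satisfies
\begin{equation}\label{press}
\mathbb Q\big(\sM(\sF)\sB_j\big)=\mathbb Q\big(Ae_j\operatorname{tr}((\sW A)^2)\big),\qquad \sW=\nabla(w\circ\chi).
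\end{equation}
Here $\sW=\sV$ for $w=u$, and $\sW=D_i\sF$ for $w=\zeta_i$.

\emph{Step 2: Truncated analytic norms.} Let $\mu(k)=\big(\sum_i(c_i\cdot k)^4\big)^{1/4}$. This is a seminorm, and we also write $\mu$ for the corresponding Fourier multiplier. For $\varrho\in(0,1]$ and $K\ge0$, define
\[
w_K(k)=e^{\varrho\min(\mu(k),K)},\qquad \|f\|_K^2=\sum_k(1+|k|^2)^2w_K(k)^2|\hat f_k|^2 .
\]
Each of these norms is equivalent to the $H^2$ norm.

Clearly $w_K(k+l)\le w_K(k)w_K(l)$. If $\mu(k)\ge\mu(l)$, then also $w_{2K}(k+l)\le w_{2K}(k)w_K(l)$. For $\mu(l)\le K$ this is the triangle inequality, and for $\mu(l)>K$ the right-hand side is at least $e^{2\varrho K}$. Since $H^2$ is an algebra, there is a constant $C_0$, independent of $\varrho$ and $K$, such that
\begin{equation}\label{tame}
\|fg\|_K\le C_0\|f\|_K\|g\|_K,\qquad
\|fg\|_{2K}\le C_0\big(\|f\|_{2K}\|g\|_K+\|f\|_K\|g\|_{2K}\big).
\end{equation}

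\emph{Step 3: The pressure terms.} We fix constants in the following order.
\begin{itemize}
\item Choose $M\ge2$ such that $\|\sF\|_{H^2}+\|\mu\sF\|_{H^3}+\|\sV\|_{H^3}<M/8$ at $t=0$.
\item The matrix $\sM(\sF(0))$ is smooth and positive definite. By elliptic regularity, choose $b>0$ such that $\|\mathbb Q(\sM(\sF(0))f)\|_{H^2}\ge4b\|f\|_{H^2}$ for all gradients $f$.
\item Choose $\delta\in(0,1)$ such that $C_0\|\sM(\sF')-\sM(\sF'')\|_K\le b$ whenever $\|\sF'\|_K,\|\sF''\|_K\le M$ and $\|\sF'-\sF''\|_K\le\delta$. By \eqref{tame}, $\delta$ is independent of $\varrho$ and $K$.
\item Choose a trigonometric polynomial $\sF^*$ with $\|\sF-\sF^*\|_{H^2}<\delta/8$ at $t=0$.
\end{itemize}
Decrease $\tau$ so that $\tau\le1$ and the bounds $M/8$ and $\delta/8$ hold on $[0,\tau]$. By continuity of paths, there is still $t_0>0$ with $p_0:=\Pr(\tau>t_0)>0$.

For gradients $f$ we now have $\|\mathbb Q(\sM(\sF^*)f)\|_{H^2}\ge3b\|f\|_{H^2}$. Also $|w_K(k+l)/w_K(k)-1|\le e^{\varrho\mu(l)}-1$. So conjugation by $w_K$ changes multiplication by the trigonometric polynomial $\sM(\sF^*)$ by $O(\varrho)$ in operator norm, uniformly in $K$. For small $\varrho$ and all $K$, it follows that
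\begin{equation}\label{coerc}
\|\mathbb Q(\sM(\sF^*)f)\|_K\ge2b\|f\|_K,\qquad \|\sF^*\|_K\le M/2 .
\end{equation}

Suppose that at some time
\begin{equation}\label{box}
\|\sF-\sF^*\|_K\le\delta,\qquad \|\mu\sF\|_K+\|\sV\|_K\le M .
\end{equation}
Write $\sM(\sF)=\sM(\sF^*)+(\sM(\sF)-\sM(\sF^*))$ in \eqref{press}, and use \eqref{tame} and \eqref{coerc}. At level $K$ this gives $2b\|\sB_j\|_K\le b\|\sB_j\|_K+C$, so $\|\sB_j\|_K\le C$. At level $2K$ it then gives
\[
2b\|\sB_j\|_{2K}\le b\|\sB_j\|_{2K}+C\big(1+\|\sF\|_{2K}+\|\sW\|_{2K}\big).
\]
All these norms are finite, so \eqref{box} implies
\begin{equation}\label{Bbound}
\|\sB[u]\|_{2K}+\sum_i\|\sB[\zeta_i]\|_{2K}\le C\big(1+\|\sF\|_{2K}+\|\mu\sF\|_{2K}+\|\sV\|_{2K}\big).
\end{equation}
Here and below, $C$ does not depend on $\varrho$ or $K$.

\emph{Step 4: Doubling the cut-off.} Let $K_0\ge4$ be large, and set $\varrho=1/K_0$ and $K_n=2^nK_0$. We require that $\sF^*$ has no modes with $\mu(k)>K_0$. Let $\tau_n$ be the minimum of $\tau$ and the first time at which one of the inequalities \eqref{box}, with $K=K_n$, fails to be strict. Since $w_{K_0}\le e<4$, the inequalities at level $K_0$ hold on $[0,\tau]$ with $\delta/2$ and $M/2$. Thus $\tau_0=\tau$.

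Fix $n$ and write $K=K_n$. For $\mu(k)>K$, put
\[
\lambda_k=(\mu(k)^4/4)^{1/3},\qquad (y_k,v_k)=(1+|k|^2)\,w_{2K}(k)\,\big(\lambda_k\hat\sF_k,\ \hat\sV_k\big).
\]
Treat the real and imaginary parts of each matrix entry as separate modes. Because $\mu^2/\lambda_k=2\sqrt{\lambda_k}$, the system \eqref{lag} takes the form \eqref{modes}, with
\[
(n_k)_i=-(c_i\cdot k)^2/\mu(k)^2,\qquad \Lambda=(K^4/4)^{1/3}.
\]
Call the corresponding norm $r_n$. The $H^3$ bounds show that $r_n$ is continuous, that $\sum\lambda_k|z_k|^2$ is bounded, and that $r_n\le Ce^{2K}$.

The weights $w_K$ and $w_{2K}$ agree for $\mu\le K$, and $\lambda_k\ge\mu(k)\ge1$ otherwise. Therefore
\begin{equation}\label{incr}
\|f\|_{2K}\le\|f\|_K+r_n\qquad\text{for } f=\sF-\sF^*,\ \mu\sF,\ \sV .
\end{equation}
With \eqref{Bbound}, this gives $\mathcal E^2\le C(1+r_n^2)$ up to $\tau_n$. For large $K_0$, the hypothesis on $\mathcal E$ in Lemma \ref{growth} therefore holds with $\eta=CK^{-2/3}$.

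Let $S_n$ be the minimum of $\tau_n$ and the first time at which $r_n\ge K^{-1/3}$. The lemma gives
\[
\Pr\big(\tau_n>S_n+K^{-1/6}\big)\le CK^{-2\kappa/3}+C\big(K^{1/3}e^{2K}\big)^{2\kappa}e^{-\gamma K^{7/6}/2}\le CK^{-2\kappa/3}.
\]

\emph{Step 5: Iteration.} Take $K_0$ so large that these probabilities sum to less than $p_0$, and that
\[
\sum_nK_n^{-1/6}<t_0/2,\qquad \sum_nK_n^{-1/3}<\delta/4 .
\]
With positive probability, $\tau>t_0$ and $S_n\ge\tau_n-K_n^{-1/6}$ for all $n$. Fix such a sample path, and let $t_n=t_0-\sum_{j<n}K_j^{-1/6}$.

We claim that $\tau_n\ge t_n$ for all $n$. This holds for $n=0$. If it holds up to $n$, then $r_j<K_j^{-1/3}$ on $[0,t_{n+1})$ for all $j\le n$. Summing \eqref{incr} shows that \eqref{box} holds strictly at level $K_{n+1}$ on this interval. Hence $\tau_{n+1}\ge t_{n+1}$.

In particular, \eqref{box} holds at $t=0$ for every $K_n$. By monotone convergence,
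\begin{equation}\label{analytic}
\sum_k(1+|k|^2)^2e^{2\varrho\mu(k)}\Big(\big|\widehat{(\nabla\varphi)}_k\big|^2+\big|\widehat{(u_0\circ\varphi)}_k\big|^2\Big)<\infty .
\end{equation}
Since $|c_i\cdot k|\le\mu(k)$, both Fourier series converge absolutely and uniformly at $X+sc_i$ for complex $s$ with $|\operatorname{Im}s|\le\varrho$. This proves analyticity.
\end{proof}

\begin{corollary}[Non-existence]\label{cor}
Under \eqref{rect}, let $u_0\ne0$ be smooth, divergence free and supported in a sufficiently small ball. Then every $H^4$ solution of \eqref{M2} has $\tau=0$ almost surely. The same is true for all $u_0$ outside a meagre subset of the smooth divergence free fields.
\end{corollary}

\begin{proof}
Take $c_i\ne0$. Every field line of $\xi_i$ leaves the small ball. If $u_0$ were analytic along these lines, it would vanish on all of them.

For the second statement, consider the smooth divergence free $u_0$ with $\sum_ke^{2\mu(k)/n}|\widehat{(u_0\circ\varphi)}_k|^2\le n$. For each $n\in\mathbb N$ they form a closed set. The union of these sets is a linear subspace, which is proper by the first part. So each has empty interior. By \eqref{analytic}, the union contains every $u_0$ that admits a solution with $\Pr(\tau>0)>0$.
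\end{proof}

\section{Model 3: Unbounded amplification of short waves}\label{sec4}

The mechanism of Observation 1 also acts on the sound waves of Model 3. The argument covers Model 2 with non-quadratic Hamiltonians at the same time.

\begin{theorem}\label{thmB}
Consider one of the following constant solutions.
\begin{enumerate}
\item[\rm(a)] In \eqref{M3}, a state $(\bar\rho,\bar u)$ with $\bar\rho>0$ and $\bar u\cdot f_i''(\bar\rho)\ne0$ for some $i$.
\item[\rm(b)] In \eqref{M2}, the state $u=0$, $\zeta_1=\bar\zeta\ne0$, $\zeta_j=0$ for $j>1$, where $F_1''(\bar\zeta)$ has rank at least $d-1$.
\end{enumerate}
There are $\mathbf e\in\mathbb Z^d\setminus\{0\}$ and a unit vector $\mathbf a$ with the following property. Perturb the initial velocity by
\[
\exp(-n^{7/6})\cos(n\,\mathbf e\cdot x)\,\mathbf a .
\]
Fix $R>0$. For each $n$, take an $H^3$ solution on $[0,\tau_n]$ which is invariant under the translations that fix its data, and which stays within distance $R$ of the constant solution in $H^3$. Then
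\[
\Pr(\tau_n>n^{-1/12})\to0\qquad\text{as }n\to\infty .
\]
\end{theorem}

The perturbations tend to zero in every Sobolev norm, and in the analytic norm of every radius. Pathwise uniqueness would imply the translation invariance. Hence local existence, pathwise uniqueness and continuous dependence cannot all hold in any $H^s$ with $s\ge3$.

\begin{proof}
\emph{Step 1: Reduction to one dimension.} The solutions are $2\pi/n$-periodic functions of $s=\mathbf e\cdot x$. We claim that in both cases they are described by a mean-free pair $z=(b,a)$ satisfying
\begin{equation}\label{claw}
dz+\partial_sG_0(z)\,dt+\sum_i\partial_sG_i(z)\circ dW_i=0,
\end{equation}
with smooth fluxes
\[
G_0=(-\nu a,\ \nu'b)+O(|z|^2),\qquad G_i=(0,\ S_ib)+O(|z|^2).
\]
Here $\nu\ne0$, and the $S_i$ are diagonal matrices with $\sum_iS_i^2$ invertible.

In case (a), take $\mathbf e=\mathbf a=e_1$. The transverse velocity $u_\perp$ is advected as a scalar. So $\int\rho|u_\perp-\bar u_\perp|^2ds$ is conserved, and $u_\perp=\bar u_\perp$. The pair $(\rho,u_1)$ then solves \eqref{claw} with fluxes
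\[
\big(\rho u_1,\ \tfrac12u_1^2+w(\rho)\big)\qquad\text{and}\qquad\big(e_1\cdot f_i(\rho),\ u\cdot f_i'(\rho)\big).
\]
Put $z=(\rho-\bar\rho,\,u_1-\bar u_1)$, discard constants, and translate $s$ by $\bar u_1t+\sum_ie_1\cdot f_i'(\bar\rho)W_i(t)$. By the Stratonovich chain rule, the translation removes the diagonal parts of the linearised fluxes. The claim follows, with $\nu=-\bar\rho$, $\nu'=w'(\bar\rho)$ and $S_i=\bar u\cdot f_i''(\bar\rho)$.

In case (b), the symmetric matrix $\operatorname{adj}F_1''(\bar\zeta)$ is nonzero. Choose $\mathbf e\in\mathbb Z^d$ with
\[
\nu:=\mathbf e\cdot\bar\zeta\ne0,\qquad \mathbf e\cdot\big(\operatorname{adj}F_1''(\bar\zeta)\big)\mathbf e\ne0,
\]
and choose $\mathbf a\perp\mathbf e$. Let $P$ be the orthogonal projection onto $\mathbf e^\perp$. The second condition says that $PF_1''(\bar\zeta)P$ is invertible on $\mathbf e^\perp$.

The fields $\zeta_j$ with $j>1$ remain zero. The fields $a=u$ and $b=\zeta_1-\bar\zeta$ are divergence free and mean-free, so they take values in $\mathbf e^\perp$. Equation \eqref{M2} becomes
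\[
db=\nu\,\partial_sa\,dt,\qquad da=\nu\,\partial_sPF_1'(\bar\zeta+b)\,dW_1 .
\]
This proves the claim, with $\nu'=0$ and $S_1=-\nu PF_1''(\bar\zeta)P$ written in an eigenbasis.

\emph{Step 2: The nonlinear terms.} Periodicity and the $H^3$ bound give $\|z\|_{L^\infty}\le CRn^{-3}$. The It\^o correction in \eqref{claw} is $\frac12\sum_i\partial_s(G_i'(z)^2\partial_sz)$. It has no linear part, because $G_i'(0)^2=0$. So the $k$-th Fourier coefficient of every nonlinear term in the It\^o form is at most
\begin{equation}\label{weak}
C|k|\,\|z\|_{L^2}\|z\|_{H^1}\le C|k|\,\|z\|_{H^{-2}}\|z\|_{H^3}\le CR\,|k|\,\|z\|_{H^{-2}},
\end{equation}
by interpolation.

\emph{Step 3: Growth.} For each component of $b$ and $a$, let $S\in\mathbb R^N\setminus\{0\}$ list the corresponding diagonal entries of the $S_i$. For $k=n,2n,\dots$, put
\[
\lambda_k=\big(\nu^2|S|^2k^4/4\big)^{1/3},\qquad y_k=\frac{\lambda_k\hat b_k}{\nu k^3},\qquad v_k=\frac{\mathrm i\,\hat a_k}{k^2}.
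\]
Up to nonlinear terms,
\[
dy_k=\lambda_kv_k\,dt,\qquad dv_k=\frac{\nu k^2}{\lambda_k}\,y_k\,\big(\nu'dt+S\cdot dW\big).
\]
After taking real and imaginary parts, this has the form \eqref{modes} with $\Lambda=cn^{4/3}$, provided the $\nu'$ term is counted as an error.

We have $c\|z\|_{H^{-2}}\le r\le CR$. Since $k^4/\lambda_k^3$ is independent of $k$, the $\nu'$ term contributes at most $Cr^2$ to $\mathcal E^2$. By \eqref{weak}, the nonlinear terms contribute at most $CR^2r^2\sum_kk^{-4/3}$. Thus $\mathcal E^2\le\theta\Lambda r^2$ for large $n$.

We apply Lemma \ref{growth} on $[0,\tau_n\wedge1]$, with $\eta=0$ and $r_*=cn^{-2}\exp(-n^{7/6})$. It gives
\[
\Pr(\tau_n>n^{-1/12})\le C_R\,n^{4\kappa}\exp\big(2\kappa n^{7/6}-cn^{5/4}\big)\to0 .\qedhere
\]
\end{proof}

\begin{remark}[Which choices are excluded?]
Condition (a) fails at every constant state only if $\xi_i(\rho)=A_i+X_i/\rho$, for constant vectors $A_i$ and $X_i$. This family combines Model 1 with the choice $\xi_i\propto1/\rho$ that \citet{GBH18} made in order to simplify their equations.

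In 2D, condition (b) holds at some $\bar\zeta$ for every non-affine $F_1$, while an affine $F_1$ produces no force at all. In 3D it holds for every non-constant isotropic $F_1=F(|\zeta|)$, because $F'(|\zeta|)/|\zeta|$ is a double eigenvalue of the Hessian.
\end{remark}

\section{Model 4: Frozen-in correlations with a stochastic slip}\label{sec5}

In Model 2 the eigenvectors exert a force on the fluid, and no transported quantity records the vorticity that they create. We remedy this by letting each eigenvector carry a share of the momentum along a flow of its own.

Let $G$ be the group of volume preserving diffeomorphisms whose Lie algebra $\mathfrak g$ consists of the mean-free, divergence free fields. Let $\ell(u)=\frac12\int|u|^2d^dx$. Take $N+1$ flows $g^a\in G$ with momenta $m_a\in\mathfrak g^*$, for $a=0,\dots,N$. We constrain all the flows to have the same drift, through the Hamilton--Pontryagin principle
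\begin{equation}\label{VP}
\delta\int_0^T\Big[\ell(u)\,dt+\sum_{a=0}^N\big\langle m_a,\ dg^a(g^a)^{-1}-u\,dt\big\rangle-\sum_{i=1}^Nh_i(m_0,\dots,m_N)\circ dW_i\Big]=0 .
\end{equation}
We use this principle formally, to derive the equations. The theorem below concerns the equations themselves.

Write $dx^a_t=dg^a(g^a)^{-1}$. Its variation is $d\eta^a-\ad_{dx_t^a}\eta^a$, where $\eta^a=\delta g^a(g^a)^{-1}$. Varying $u$, $m_a$ and $g^a$ therefore gives
\begin{equation}\label{stat}
u=m:=\sum_am_a,\qquad dx_t^a=u\,dt+\sum_i\frac{\delta h_i}{\delta m_a}\circ dW_i,\qquad dm_a+\ad^*_{dx^a_t}m_a=0 .
\end{equation}

To recover the eigenvectors, fix $\varepsilon\ne0$ and put $\alpha_j=\varepsilon m_j$ for $j\ge1$. In 3D, define $\zeta_j=\curl\alpha_j$. In 2D, let $\zeta_j$ be the field with stream function $\psi_j=\curl\alpha_j$. In the variables $(m,\alpha_1,\dots,\alpha_N)$,
\[
\frac{\delta}{\delta m_0}=\frac{\delta}{\delta m},\qquad \frac{\delta}{\delta m_j}=\frac{\delta}{\delta m}+\varepsilon\frac{\delta}{\delta\alpha_j}.
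\]
With $dx_t:=dx_t^0=u\,dt+\sum_i\frac{\delta h_i}{\delta m}\circ dW_i$, the equations \eqref{stat} become \emph{Model 4}:
\begin{equation}\label{M4}
\begin{aligned}
&dm+\ad^*_{dx_t}m+\sum_{i,j}\ad^*_{\delta h_i/\delta\alpha_j}\alpha_j\circ dW_i=0,\\
&d\alpha_j+\ad^*_{dx_t}\alpha_j+\varepsilon\sum_i\ad^*_{\delta h_i/\delta\alpha_j}\alpha_j\circ dW_i=0 .
\end{aligned}
\end{equation}

Setting $\varepsilon=0$ in \eqref{M4} gives Model 2. Indeed, the second equation then says that $\zeta_j$ is frozen into $dx_t$. In 3D, the force term in the first equation is $-\mathbb P(\curl\frac{\delta h_i}{\delta\zeta_j}\times\zeta_j)$, and in 2D its curl is the Jacobian $\{\psi_j,\frac{\delta h_i}{\delta\psi_j}\}$. The only new term is a stochastic slip of size $\varepsilon$ between the eigenvectors and the fluid.

\paragraph{Hamiltonian structure.}
The system \eqref{stat} is Lie--Poisson on $(\mathfrak g^*)^{N+1}$, with Hamiltonian $\frac12\int|m|^2d^dx$ and stochastic Hamiltonians $h_i$. Denote variational derivatives by subscripts. In the new variables, the bracket $\sum_a\langle m_a,[f_{m_a},k_{m_a}]\rangle$ reads
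\[
\{f,k\}_\varepsilon=\langle m,[f_m,k_m]\rangle+\sum_j\big\langle\alpha_j,[f_m,k_{\alpha_j}]+[f_{\alpha_j},k_m]\big\rangle+\varepsilon\sum_j\big\langle\alpha_j,[f_{\alpha_j},k_{\alpha_j}]\big\rangle .
\]
The first two terms form the bracket of Model 2. The third is the analogue of the Hall term in MHD.

\paragraph{Filtered Hamiltonians.}
We call the $h_i$ \emph{filtered} if they are polynomials of degree at most two in the momenta, with smooth kernels. In terms of the vorticities $\omega_a=\curl m_a$, Model 4 then becomes
\begin{equation}\label{vort}
d\omega_a+\pounds_u\omega_a\,dt+\sum_i\pounds_{v_i^a}\omega_a\circ dW_i=0,\qquad \curl u=\sum_a\omega_a,\qquad v_i^a=\xi_i^a+(\mathcal K_i\omega)^a .
\end{equation}
Here $\omega=(\omega_0,\dots,\omega_N)$, the $\xi_i^a\in\mathfrak g$ are smooth, and the $\mathcal K_i$ are linear operators with smooth kernels and divergence free values. In \eqref{vort} we allow the $\omega_a$ to have nonzero means, provided that these sum to zero. In 3D the $\omega_a$ are divergence free.

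\begin{example}[Transport by evolving eigenvectors]
Let $\mathcal G$ be a Gaussian filter, and let $h_i=\langle m,\mathcal G\zeta_i\rangle$. Then
\[
dx_t=u\,dt+\sum_i\mathcal G\zeta_i(t)\circ dW_i ,
\]
so the parcels are stirred by noise whose correlations move with the flow. The choice $h_i=\langle m,\xi_i\rangle$ gives Model 1.
\end{example}

\begin{example}[Stochastic Lorentz force]
In 3D, let $h_i=\frac12\int\zeta_i\cdot\mathcal G\zeta_i\,d^3x$ and $J_i=\curl\mathcal G\zeta_i$. Model 4 reads
\[
du+\mathbb P(u\cdot\nabla u)\,dt=\sum_i\mathbb P(J_i\times\zeta_i)\circ dW_i,\qquad
d\zeta_i+\pounds_u\zeta_i\,dt+\varepsilon\pounds_{J_i}\zeta_i\circ dW_i=0 .
\]
This is \eqref{vort} with $\omega_j=\zeta_j/\varepsilon$ and $\omega_0=\curl u-\sum_j\zeta_j/\varepsilon$. The next theorem solves it for all smooth eigenvectors and smooth mean-free velocities. These include the data supported in a small ball for which Model 2 has no solution, by Corollary \ref{cor}.
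\end{example}

\begin{remark}[It\^o form]
Let $\pounds_{v_i}$ act on the component $\omega_a$ as $\pounds_{v_i^a}$. The It\^o form of \eqref{vort} is
\begin{equation}\label{ito}
d\omega=\big(-\pounds_u\omega+\mathcal C(\omega)\big)dt+\sum_i\Sigma_i(\omega)\,dW_i,
\end{equation}
where
\[
\Sigma_i=-\pounds_{v_i}\omega,\qquad \mathcal C=\frac12\sum_i\big(\pounds_{v_i}^2\omega+\pounds_{v_i'}\omega\big),\qquad v_i'=\mathcal K_i\pounds_{v_i}\omega .
\]
The term in $v_i'$ arises because the noise depends on the solution.
\end{remark}

From here on, $\|\cdot\|_\sigma$ and $\langle\cdot,\cdot\rangle_\sigma$ denote the norm and inner product of $H^\sigma$.

\begin{theorem}\label{thmC}
Let $\varepsilon\ne0$, and let the $h_i$ be filtered.
\begin{enumerate}
\item[\rm(i)] Let $d=2$ or $3$, and let $\omega(0)\in H^s$ for an integer $s\ge3$. There is a stopping time $T^*$, almost surely positive, and an adapted solution of \eqref{ito} on $[0,T^*)$ which is continuous in $H^2$ and locally bounded in $H^s$. It is pathwise unique among $H^2$ solutions. If the data converge in $H^3$, then the solutions converge in probability in $H^2$, locally uniformly on $[0,T^*)$.
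\item[\rm(ii)] Almost surely on $\{T^*<\infty\}$,
\[
\int_0^{T^*}\big(\|\omega\|_{L^\infty}+\|\omega\|_{L^2}^2\big)\,dt=\infty .
\]
\item[\rm(iii)] For smooth data, the fields $dx^a_t$ generate volume preserving flows $g_t^a$ on $[0,T^*)$, and $\omega_a(t)=(g^a_t)_*\omega_a(0)$.
\item[\rm(iv)] If $d=2$, then $T^*=\infty$, and $\int\Phi(\omega_a)\,d^2x$ is conserved for every smooth $\Phi$ and every $a$.
\item[\rm(v)] If $d=2$ and $\omega(0)\in L^\infty$, there is a unique global $H^{-1}$ solution that is bounded uniformly in space, time and sample. If the data converge in $H^{-1}$ and stay bounded in $L^\infty$, then the solutions converge in $L^2(\Omega;C([0,T];H^{-1}))$ for every $T$.
\end{enumerate}
\end{theorem}

\begin{proof}
We use the estimates \eqref{A1}--\eqref{A5} of the Appendix.

\emph{Step 1: Galerkin approximation.} Let $P_n$ be the projection onto frequencies $|k|\le n$. Let $\omega^n$ solve \eqref{ito}, with $P_n$ applied to the data and to the right-hand side, up to its explosion time. Let $T_n^R$ be the first time at which $\|\omega^n\|_2\ge R$.

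Since $P_n$ is an orthogonal projection in $H^s$, the estimates \eqref{A1} and \eqref{A3} apply. With It\^o's formula and the Burkholder--Davis--Gundy (BDG) and Gronwall inequalities, they give
\begin{equation}\label{apriori}
\mathbb E\sup_{t\le T\wedge T_n^R}\|\omega^n\|_s^2\le C_{R,T}\|\omega(0)\|_s^2 .
\end{equation}

Now let $\delta=\omega^{2n}-\omega^n$, up to the time $T\wedge T_n^R\wedge T_{2n}^R$. Its equation contains $P_{2n}$ applied to the differences of the coefficients. These terms are controlled by \eqref{A2} with $\sigma=0$ and by \eqref{A4}.

The equation also contains $P_{2n}-P_n$ applied to the coefficients at $\omega^n$. Of these, the drift is bounded in $L^2$ and the noise coefficients are bounded in $H^1$, while $\|(I-P_n)\delta\|_0\le C_Rn^{-2}$. So these terms change the coefficients in It\^o's formula for $\|\delta\|_0^2$ by at most $C_R/n$. Consequently $\mathbb E\sup\|\delta\|_0^2\le C/n$. Interpolating with \eqref{apriori} for $s=3$ gives $\mathbb E\sup\|\delta\|_2^2\le Cn^{-1/3}$.

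From now on, let $n$ range over the powers of $2$. Almost surely, for all integers $R$ and $T$,
\begin{equation}\label{cauchy}
\sum_n\ \sup_{t\le T\wedge T_n^R\wedge T_{2n}^R}\|\omega^{2n}-\omega^n\|_2<\infty .
\end{equation}

\emph{Step 2: The limit.} Define $T^*=\sup_R\liminf_nT_n^R$. By \eqref{cauchy}, the $\omega^n$ converge in $H^2$, locally uniformly on $[0,T^*)$. The coefficients then converge in $L^2$, so the limit $\omega$ solves \eqref{ito}. By \eqref{apriori} and Fatou's lemma, $\omega$ is locally bounded in $H^s$.

Given $R$, $T$ and a sample path, choose $n_0$ so that the tail $n\ge n_0$ of \eqref{cauchy} is less than $1$. Suppose that one $\omega^n$ with $n\ge n_0$ has $H^2$ norm at most $R-1$ on $[0,t]$, where $t\le T$. By induction upwards and downwards in $n$, all the others with $n\ge n_0$ then stay within distance less than $1$ of it on $[0,t]$. In particular, none of them reaches norm $R$ there.

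Applying this to $\omega^{n_0}$, with $R\ge\|\omega(0)\|_2+2$ and $t$ small, shows that $T^*>0$.

Next suppose that $T^*<T$ and $\|\omega\|_2\le R-4$ on $[0,T^*)$. The same observation gives $\|\omega^{n_0}\|_2\le R-2$ on $[0,T^*)$. By continuity, this norm stays below $R-1$ slightly beyond $T^*$. Hence $\liminf_nT_n^R>T^*$, a contradiction. So $\|\omega\|_2$ is unbounded on $[0,T^*)$ whenever $T^*<\infty$.

\emph{Step 3: Uniqueness and continuity.} Let $\omega$ and $\tilde\omega$ be two $H^2$ solutions. Stop them at time $T$, or when $\|\omega\|_2$ reaches $R$, or when $\|\tilde\omega\|_2$ reaches $R+1$. Then \eqref{A2} and \eqref{A4} give
\[
\mathbb E\sup\|\omega-\tilde\omega\|_0^2\le C_{R,T}\|\omega(0)-\tilde\omega(0)\|_0^2 .
\]
This proves uniqueness. The constructed solutions inherit \eqref{apriori} by Fatou's lemma. So if $\tilde\omega(0)\to\omega(0)$ in $H^3$, interpolation gives $\mathbb E\sup\|\omega-\tilde\omega\|_2^2\to0$. The probability that $\tilde\omega$ triggers the stopping therefore tends to zero. This completes (i).

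\emph{Step 4: The blow-up criterion.} Since $\omega$ is locally bounded in $H^3$, It\^o's formula for $\|\omega\|_2^2$ holds in the triple $H^3\subset H^2\subset H^1$ \citep{KR81}. Put
\[
Y=\log(e+\|\omega\|_2^2),\qquad B=1+\|\omega\|_{L^\infty}+\|\omega\|_0^2 .
\]
By \eqref{A1}, \eqref{A3} and \eqref{A5},
\[
dY\le CBY\,dt+d\mathcal M,\qquad d\langle\mathcal M\rangle\le CB\,dt,
\]
for a continuous local martingale $\mathcal M$. On the event $\int_0^{T^*}B\,dt<\infty$, the path of $\mathcal M$ is almost surely bounded. Gronwall's inequality then bounds $Y$. By Step 2, this proves (ii).

\emph{Step 5: Conservation laws.} The time $T^*$ does not depend on $s$, so smooth data give smooth solutions. The semimartingales $\int u\,dt+\sum_i\int v_i^a\circ dW_i$ take values in smooth divergence free fields. After localisation, they therefore generate volume preserving flows, and the Stratonovich chain rule for such flows \citep[Chapters 3 and 4]{Ku90} turns \eqref{vort} into $d\big((g^a_t)^*\omega_a\big)=0$. This is (iii).

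In 2D we have $\Phi'(f)\pounds_v^2f+\Phi''(f)(\pounds_vf)^2=\pounds_v^2\Phi(f)$. It\^o's formula, applied at almost every $x$, then shows that $d\Phi(\omega_a)$ is a divergence. So $\int\Phi(\omega_a)\,d^2x$ is conserved, and with it $\|\omega_a\|_{L^2}$ and $\|\omega_a\|_{L^\infty}$. Now (ii) gives (iv).

\emph{Step 6: Bounded vorticity.} Let $\omega$ and $\tilde\omega$ be two bounded solutions in 2D. Put
\[
\delta=\omega-\tilde\omega,\qquad \phi=(1-\Delta)^{-1}\delta,\qquad y=\|\delta\|_{-1}^2 .
\]
Then $y$ and $\|\nabla\phi\|_{L^\infty}$ are bounded, and $\|\nabla u\|_{L^p}\le Cp$ for $p\ge2$. Integration by parts and H\"older's inequality give
\[
|\langle u\cdot\nabla\delta,\delta\rangle_{-1}|\le\int|\nabla u||\nabla\phi|^2d^2x\le Cp\,y^{1-1/p},\qquad
|\langle(u-\tilde u)\cdot\nabla\tilde\omega,\delta\rangle_{-1}|\le Cy .
\]
Apply It\^o's formula in the triple $L^2\subset H^{-1}\subset H^{-2}$, and use \eqref{A2} with $\sigma=-1$. By Jensen's inequality, $\frac{d}{dt}\mathbb Ey\le Cp\,(\mathbb Ey)^{1-1/p}$. Hence
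\[
\mathbb Ey(t)\le\big((\mathbb Ey(t'))^{1/p}+C(t-t')\big)^p\qquad\text{for } t'\le t,
\]
with $C$ independent of $p$.

Let first $y(0)\to0$ and then $p\to\infty$, on successive intervals of length $1/(2C)$. This shows that $\sup_{t\le T}\mathbb Ey\to0$. Since $y$ is bounded, the BDG inequality gives $\mathbb E\sup_{t\le T}y\to0$. Uniqueness and continuity follow.

For existence, mollify the data. The solutions given by (iv) are uniformly bounded, and by the estimate just proved they are Cauchy in $L^2(\Omega;C([0,T];H^{-1}))$. The corresponding $u$ converge in $L^2$, and the $v_i$ and $v_i'$ converge in every $C^m$. We can therefore pass to the limit in \eqref{ito} against test functions. This proves (v).
\end{proof}

\section{Conclusions}\label{sec6}

A variational principle and a Poisson bracket do not by themselves make a stochastic fluid model solvable. The three flow dependent models compare as follows.

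\paragraph{Model 2 -- Frozen-in eigenvectors.}
Circulation is generated by a field line tension whose sign fluctuates as white noise. In the setting of Theorem \ref{thmA}, solutions exist only for data that are analytic along the field lines. For the more general Hamiltonians of Theorem \ref{thmB}, the model is ill-posed in the sense of Hadamard.

\paragraph{Model 3 -- Density dependent eigenvectors.}
Barotropic circulation is conserved, but the squared sound speed acquires the white noise part $\rho\sum_i u\cdot f_i''(\rho)\,\dot W_i$. Well-posedness requires $\xi_i=A_i+X_i/\rho$.

\paragraph{Model 4 -- Eigenvectors with a stochastic slip.}
For mean-free vorticities, Theorem \ref{thmC}(iii) and Stokes' theorem give $N+1$ exact Kelvin theorems on contractible loops:
\[
d\oint_{c(dx_t)}\Big(u-\frac1\varepsilon\sum_j\alpha_j\Big)\cdot dx=0,\qquad d\oint_{c(dx^j_t)}\alpha_j\cdot dx=0 .
\]
In 2D the corresponding transport laws give, for all time and for almost every realisation,
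\[
\|\curl u(t)\|_{L^\infty}\le\|\curl u(0)\|_{L^\infty}+\frac{2}{|\varepsilon|}\sum_j\|\psi_j(0)\|_{L^\infty}.
\]

\begin{remark}[What remains open]
Our results are for periodic domains and finitely many Brownian motions. Non-existence is proved only for quadratic Hamiltonians and eigenvectors of the form \eqref{rect}. We have not decided whether the remaining family in Model 3 is well-posed. Model 4 has been treated only for incompressible flow. Its proof uses both the filter and the slip, and the estimates are not uniform as either is removed.
\end{remark}

\section*{Appendix}
\renewcommand{\theequation}{A.\arabic{equation}}
\setcounter{equation}{0}

This appendix gives the energy estimates used in the proof of Theorem \ref{thmC}.

\paragraph{The noise terms.}
Let $\sigma\ge-1$ be an integer, let $\omega,\tilde\omega\in H^{\sigma+1}$, and put $\delta=\omega-\tilde\omega$. A tilde marks a coefficient evaluated at $\tilde\omega$. We extend $\langle\cdot,\cdot\rangle_\sigma$ to the pairing of $H^{\sigma-1}$ with $H^{\sigma+1}$. We claim that
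\begin{gather}
2\langle\mathcal C,\omega\rangle_\sigma+\sum_i\|\Sigma_i\|_\sigma^2\le C(1+\|\omega\|_0)^2\|\omega\|_\sigma^2,\qquad
|\langle\Sigma_i,\omega\rangle_\sigma|\le C(1+\|\omega\|_0)\|\omega\|_\sigma^2,\label{A1}\\
2\langle\mathcal C-\tilde{\mathcal C},\delta\rangle_\sigma+\sum_i\|\Sigma_i-\tilde\Sigma_i\|_\sigma^2\le C'\|\delta\|_\sigma^2,\qquad
|\langle\Sigma_i-\tilde\Sigma_i,\delta\rangle_\sigma|\le C'\|\delta\|_\sigma^2,\label{A2}
\end{gather}
where $C'$ depends on bounds for $\|\omega\|_{\sigma+1}$ and $\|\tilde\omega\|_{\sigma+1}$.

Fix $i$, drop the indices $i$ and $\sigma$, and write $|v|$ for a sufficiently high $C^m$ norm. Since $\mathcal K$ has a smooth kernel,
\[
|v|\le C(1+\|\omega\|_0),\qquad |v'|\le C(1+\|\omega\|_0)^2,\qquad |v-\tilde v|+|v'-\tilde v'|\le C'\|\delta\|_{-1}.
\]

Let $E_v=\pounds_v+\pounds_v^*$, with the adjoint taken in $H^\sigma$. On each component $\omega_a$, the principal symbol of $\pounds_v$ is scalar and imaginary. So $E_v$ and $[\pounds_v,E_v]$ are pseudo-differential operators of order zero, with norms at most $C|v|$ and $C|v|^2$. Since $E_v$ is self-adjoint,
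\[
\langle\pounds_vf,f\rangle=\tfrac12\langle E_vf,f\rangle,\qquad
\langle\pounds_v^2f,f\rangle+\|\pounds_vf\|^2=\tfrac12\|E_vf\|^2-\tfrac12\langle[\pounds_v,E_v]f,f\rangle .
\]
These identities give \eqref{A1}.

For \eqref{A2}, put $z=v-\tilde v$ and $\beta=\pounds_z\tilde\omega$, so that $\|\beta\|\le C'\|\delta\|$. Then $\tilde\Sigma-\Sigma=\pounds_v\delta+\beta$, which gives the second inequality. Next,
\[
\pounds_v^2-\pounds_{\tilde v}^2=2\pounds_v\pounds_z+[\pounds_z,\pounds_v]-\pounds_z^2 .
\]
It follows that
\begin{align*}
\langle\pounds_v^2\omega-\pounds_{\tilde v}^2\tilde\omega,\delta\rangle+\|\pounds_v\delta+\beta\|^2
={}&\big(\langle\pounds_v^2\delta,\delta\rangle+\|\pounds_v\delta\|^2\big)+2\langle\beta,E_v\delta\rangle+\|\beta\|^2\\
&+\langle[\pounds_z,\pounds_v]\tilde\omega,\delta\rangle-\langle\beta,\pounds_z^*\delta\rangle .
\end{align*}
Each term on the right is at most $C'\|\delta\|^2$. For the fourth, note that $[\pounds_z,\pounds_v]$ has order one, with coefficients of size $|z||v|$. For the fifth, use $\|\pounds_z^*\delta\|\le C|z|\,\|\delta\|_{\sigma+1}\le C'\|\delta\|$. Finally,
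\[
\langle\pounds_{v'}\omega-\pounds_{\tilde v'}\tilde\omega,\delta\rangle=\tfrac12\langle E_{v'}\delta,\delta\rangle+\langle\pounds_{v'-\tilde v'}\tilde\omega,\delta\rangle\le C'\|\delta\|^2 .
\]
This proves \eqref{A2}.

\paragraph{The drift terms.}
The Biot--Savart law gives $\|u\|_{s+1}\le C\|\omega\|_s$. For integers $s\ge2$ and $d\le3$, we have the classical estimates
\begin{gather}
|\langle\pounds_u\omega,\omega\rangle_s|\le C\big(\|\nabla u\|_{L^\infty}+\|\omega\|_{L^\infty}\big)\|\omega\|_s^2\le C\|\omega\|_2\|\omega\|_s^2,\label{A3}\\
|\langle\pounds_u\omega-\pounds_{\tilde u}\tilde\omega,\delta\rangle_0|\le C\big(\|\omega\|_2+\|\tilde\omega\|_2\big)\|\delta\|_0^2,\label{A4}\\
\|\nabla u\|_{L^\infty}\le C\big(1+\|\omega\|_{L^\infty}\big)\log\big(e+\|\omega\|_2^2\big).\label{A5}
\end{gather}
The first follows from the product and commutator estimates of \citet{KP88}, with the transport term written in divergence form. The second follows from $\Div u=0$, the embedding $H^2\subset L^\infty$, and the bound $\|u-\tilde u\|_{L^6}\|\nabla\tilde\omega\|_{L^3}\le C\|\delta\|_0\|\tilde\omega\|_2$. The third is the logarithmic inequality of \citet{BKM84}.

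\end{document}
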